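# A short proof of global regularity for axisymmetric Navier–Stokes flow past a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pan, Yang, Zeng, Zhang and Zhao proved that the axisymmetric Navier–Stokes equations outside a cone have global bounded strong solutions, for data with even-odd-odd symmetry and $r|v_{0,\theta}|\le 1/100$. We give a short, self-contained proof. It rests on one monotone quantity and the one-dimensional Poincaré inequality on vertical segments, and needs neither approximating domains nor Moser iteration. It also replaces $1/100$ by $7.6$, allows wider angles and $H^2$ data, and gives uniqueness without symmetry.

## 1. Introduction

Let $(r,\theta,z)$ be cylindrical coordinates, let $0<\alpha<\pi/2$, and put
$$D=\{x\in\mathbb R^3:\ |x|<1,\ |z|<r\tan\alpha\}.$$
We consider
$$\partial_tv-\Delta v+v\cdot\nabla v+\nabla P=0,\qquad \operatorname{div}v=0,\qquad v(0)=v_0\quad\text{in }D, \tag{1}$$
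with the Navier–Hodge–Lions condition on the smooth part of $\partial D$:
$$v\cdot n=0,\qquad \omega\times n=0,\qquad\text{where }\omega=\operatorname{curl}v. \tag{2}$$
A *strong solution* on $[0,T]$ is a solution with $v\in L^2_tH^2_x\cap H^1_tL^2_x$ and $P\in L^2_tH^1_x$. We call a field $u$ *symmetric* if it is axisymmetric, $u_r$ is even in $z$, and $u_\theta,u_z$ are odd in $z$.

### Previous results

Li, Pan, Yang, Zeng, Zhang and Zhao [12, Theorem 1.5] assume that $\alpha\le\pi/6$, that $v_0$ is symmetric and belongs to an admissible class $\mathscr A\subset C^2(\overline D)$, and that $r|v_{0,\theta}|\le 1/100$. They obtain a global symmetric strong solution satisfying (3) and (4) below, with a constant depending on $\alpha$ and $\|v_0\|_{C^2}$. It is unique among symmetric strong solutions.

Their proof first constructs solutions on truncated domains. It then closes an energy estimate for three weighted vorticity components in spherical coordinates. Moser iterations for $\omega_\theta$ and for each velocity component, separate second-derivative estimates, and a passage to the limit complete the argument. I know of no other proof.

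Li, Yang and Zhang [13] recently treated the total-slip condition in the same domain, without parity. They use three modified unknowns, pressure estimates and De Giorgi iteration.

### The theorem

Set
$$\lambda=\frac{\pi^2}{4\tan^2\alpha},\qquad \kappa=\lambda-2.$$

**Theorem.** *Assume $\kappa>0$. Let $v_0\in H^2(D)$ be symmetric and divergence free, and let it satisfy (2). Suppose that*
$$\gamma:=\sup_D r|v_{0,\theta}|\le\sqrt2\,\kappa .$$
*Then for every $T>0$, problem (1)–(2) has a symmetric strong solution on $[0,T]$, and*
$$\|v\|_{L^\infty_{tx}}+\|v\|_{H^1_tL^2_x}+\|v\|_{L^2_tH^2_x}+\|P\|_{L^2_tH^1_x}\le C_0, \tag{3}$$
$$\int_D|v(T)|^2\,dx+\frac23\int_0^T\!\!\int_D|\nabla v|^2\,dx\,dt\le\int_D|v_0|^2\,dx. \tag{4}$$
*Moreover $\|v\|_{L^\infty_tH^2_x}\le C_0$. The constant $C_0$ depends only on $\alpha$ and an upper bound for $\|v_0\|_{H^2}$. Every strong solution with initial value $v_0$, symmetric or not, has velocity $v$.*

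If $\alpha\le\pi/6$, then $\lambda\ge 3\pi^2/4$ and $\sqrt2\kappa>7.6$. The fields in $\mathscr A$ are by definition $C^2$ limits of divergence-free fields satisfying (2) on the domains $D\cap\{|x|>1/m\}$. They therefore lie in $H^2(D)$, are divergence free, and satisfy (2). So the theorem contains [12, Theorem 1.5]. It also covers, for example, all $\alpha\le\pi/4$ with $\gamma\le0.66$.

### The idea, and what is new

Write $\|\cdot\|$ for the $L^2(D)$ norm, and put
$$\Omega=\frac{\omega_\theta}{r},\qquad W=\frac{v_\theta^2}{r},\qquad X=\|\partial_z\Omega\|,\qquad Y=\|W/r\|.$$
The core of the proof is three inequalities, the first of which we use in a time-integrated form:
$$\tfrac12\tfrac{d}{dt}\|\Omega\|^2+X^2\le XY,\qquad \tfrac{d}{dt}\|W\|^2+3\kappa Y^2\le6\gamma^2\|v_r/r^3\|\,Y,\qquad 4\kappa\|v_r/r^3\|\le X.$$
When $\gamma^2\le2\kappa^2$, they show that $\|\Omega\|^2+\frac{2}{3\kappa}\|W\|^2$ does not increase. This bounds $v$ in $L^4$, which is enough for regularity.

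The quantity $\Omega$ goes back to Ladyzhenskaya [9] and Ukhovskii–Yudovich [16]. I take the pair $(\Omega,W)$ from Lei and Zhang [10]; see also Hou, Lei and Li [7]. Chan [3, 4] used this pair, followed by the $L^4$ criterion, in a finite cylinder. In [3, 4, 10], the smallness required of $rv_{0,\theta}$ depends on the other components of the data. Obtaining Poincaré inequalities from parity and the thinness of $D$ is an idea of [12].

Two things are new here.

* The third inequality closes the $(\Omega,W)$ estimate under an absolute bound on $\gamma$. No evolution equation for the other two vorticity components is needed.
* The same weighted computation, with a reflection argument, gives $H^2$ regularity for the Stokes operator on $D$ itself. Textbook local theory then replaces the truncations and the iterations.

No result of [12] is used.

## 2. Weighted estimates

We write $(\cdot,\cdot)$ for the $L^2(D)$ inner product and $\|\cdot\|_p$ for the $L^p(D)$ norm. Constants $C$ depend only on $\alpha$. Throughout, $\lambda>2$ and $r\le1$. Axisymmetric functions are also regarded as functions on the planar sector
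$$\Sigma=\{(r,z):r^2+z^2<1,\ |z|<r\tan\alpha\}.$$

The domain $D$ is the union of the rotations about the $z$-axis of the convex set $\{0<|x|<1,\ \angle(x,e_1)<\alpha\}$. Hence it satisfies the cone condition. By [1, Theorems 4.12 and 6.3], $H^1\subset L^6$, $H^2\subset L^\infty$, and $H^1\subset L^2$ compactly. The last fact gives $\|q\|\le C\|\nabla q\|$ for $q$ of mean zero.

The vertex does not affect integration by parts. Indeed, $D$ is Lipschitz away from the origin. Cutting off $f\in H^1$ at distance $\varepsilon$ from the origin changes it by $o(1)$ in $H^1$, because $f\in L^6$ and the gradient of the cutoff is bounded in $L^3$.

Let $Z$ be the space of axisymmetric functions in $H^1(D)$ that are odd in $z$. Let $Z_0$ be the subspace with zero trace, which is the closure of $Z\cap C_c^\infty(D)$.

Each vertical section of $\Sigma$ is an interval $(-\ell,\ell)$ with $\ell\le r\tan\alpha$. If $f(0)=0$, then $\int_0^\ell f'^2\ge(\pi/2\ell)^2\int_0^\ell f^2$. If also $f(\ell)=0$, the constant improves to $(\pi/\ell)^2$. Thus, for every weight $w=w(r)$,
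$$\lambda\|wf/r\|^2\le\|w\partial_zf\|^2\quad(f\in Z),\qquad 4\lambda\|wf/r\|^2\le\|w\partial_zf\|^2\quad(f\in Z_0). \tag{5}$$

Recall that $\operatorname{curl}(fe_\theta)=-\partial_zf\,e_r+(\partial_rf+f/r)e_z$. The bilinear form of the operator $-(\Delta-r^{-2})$ is
$$a(f,g)=\big(\operatorname{curl}(fe_\theta),\operatorname{curl}(ge_\theta)\big)=\int_D r^{-2}\,\nabla(rf)\cdot\nabla(rg)\,dx .$$
By (5),
$$\|\nabla f\|^2+\|f/r\|^2\le\|\partial_zf\|^2+2\|\partial_rf+f/r\|^2+3\|f/r\|^2\le3a(f,f)\qquad(f\in Z). \tag{6}$$
So $a$ is an inner product on $Z$, equivalent to that of $H^1$. The same computation shows that every odd axisymmetric $f$ with $\operatorname{curl}(fe_\theta)\in L^2$ belongs to $Z$. On $Z_0$ the cross term $2\pi\int_\Sigma\partial_r(f^2)\,dr\,dz$ vanishes, so
$$a(f,f)=\|\nabla f\|^2+\|f/r\|^2\qquad(f\in Z_0). \tag{7}$$

We use the bounded weights $w=\max(r,\varepsilon)^{-k}$, which satisfy $|w'|\le kw/r$. For $f\in Z$ and $F=wf$, the product rule gives, as in Agmon's method [2],
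$$a(f,w^2f)=a(F,F)-\|w'f\|^2\ge a(F,F)-k^2\|F/r\|^2. \tag{8}$$

**Lemma 1.**

(a) *If $f\in Z$, $h\in L^2$, and $a(f,g)=(h,g)$ for all $g\in Z$, then $\|f/r\|_{H^1}\le C\|h\|$.*

(b) *If $f,h\in Z_0$ and $a(f,g)=(h,g)$ for all $g\in Z_0$, then $\|f/r^2\|_{H^1}\le C\|h/r\|$ and*
$$4\kappa\|r^{-3}\partial_zf\|\le\|r^{-1}\partial_zh\|. \tag{9}$$

*Proof.* Take $g=w^2f$. By (8),
$$a(F,F)-k^2\|F/r\|^2\le\|r^{1-k}h\|\,\|F/r\|. \tag{10}$$
Choose $k=1$ in (a) and $k=2$ in (b). In both cases, (5) shows that the left side is at least $(1-1/\lambda)a(F,F)$. Hence $\|F\|_{H^1}\le C\|r^{1-k}h\|$, and we let $\varepsilon\to0$.

For (9), choose $k=3$. By (7) and (5), the left side of (10) is at least
$$\|\partial_zF\|^2-8\|F/r\|^2\ge\frac\kappa\lambda\|\partial_zF\|^2 .$$
Applying (5) to each factor bounds the right side by $\frac1{4\lambda}\|r^{-1}\partial_zh\|\,\|\partial_zF\|$. So $4\kappa\|w\partial_zf\|\le\|r^{-1}\partial_zh\|$, and again we let $\varepsilon\to0$. ∎

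Higher derivatives follow from reflection and scaling, as in Kondrat'ev's theory [8]. Write $\nabla'=(\partial_r,\partial_z)$ and $\Delta'=\partial_r^2+\partial_z^2$, and define
$$[U]_{j,\beta}=\sum_{i=0}^j\big\|r^{\,i-\beta}\,\nabla'^{\,i}U\big\|.$$
Then $[r^\sigma U]_{j,\beta+\sigma}\simeq[U]_{j,\beta}$. Also $[f]_{1,1}\simeq\|f\|_{H^1}$ on $Z$, by (5).

**Lemma 2.** *Let $U\in H^1$ and $S\in H^m$ on $\Sigma\cap\{r>\varepsilon\}$ for every $\varepsilon>0$, with $\Delta'U=S$. Assume one of the following on $\partial\Sigma\setminus\{0\}$:*

* *$m=0$, and $\partial_nU=0$ in the weak sense;*
* *$m=1$, and $U=S=0$.*

*Then $[U]_{m+2,\beta}\le C(\alpha,\beta)\big([U]_{0,\beta}+[S]_{m,\beta-2}\big)$.*

*Proof.* The conformal change of variables $r+iz=e^{s+i\vartheta}$ turns $\Sigma$ into the half-strip $s<0$, $|\vartheta|<\alpha$. The equation becomes $(\partial_s^2+\partial_\vartheta^2)U=e^{2s}S$.

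Reflect $U$ and $e^{2s}S$ across $s=0$ and then across $\vartheta=\pm\alpha$, evenly if $m=0$ and oddly if $m=1$. This gives a Poisson equation on $\mathbb R\times(-3\alpha,3\alpha)$ with right side $\widetilde S\in H^m_{\rm loc}$. For integers $l\ge0$, let
$$Q_l=(-l-1,-l)\times(-\alpha,\alpha),\qquad Q_l'=(-l-2,-l+1)\times(-2\alpha,2\alpha).$$
The interior estimate [5, §6.3.1] gives
$$\|U\|_{H^{m+2}(Q_l)}^2\le C\big(\|U\|^2_{L^2(Q'_l)}+\|\widetilde S\|^2_{H^m(Q'_l)}\big),$$
with $C$ independent of $l$. Multiply by $e^{(2\beta-3)l}$ and sum. This proves the lemma, because $r\simeq e^{-l}$ on $Q_l$ and therefore $[U]_{j,\beta}^2\simeq\sum_le^{(2\beta-3)l}\|U\|^2_{H^j(Q_l)}$. ∎

## 3. The Stokes operator

Let $\mathbb P$ be the orthogonal projection of $L^2(D)^3$ onto $(\nabla H^1(D))^\perp$. Let $H$ be the space of symmetric fields in its range. A symmetric $H^1$ field lies in $H$ exactly when it is divergence free and tangent to $\partial D$. Put
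$$V=\{u\in H:\operatorname{curl}u\in L^2\}.$$
A field is symmetric exactly when it is equivariant under the rotations about the $z$-axis and the half-turn about the $x_1$-axis. Hence $\mathbb P$, curl and $(u,v)\mapsto u\cdot\nabla v$ preserve symmetry.

**Stream functions.** Every $u\in H$ has the form
$$u=b+u_\theta e_\theta,\qquad b=\operatorname{curl}(\phi e_\theta),\qquad\phi\in Z_0. \tag{11}$$
To see this, extend $(ru_r,ru_z)$ by zero to the half-plane $r>0$. The extension is divergence free, so it equals $(-\partial_z\psi,\partial_r\psi)$ for some $\psi\in H^1_{\rm loc}$. The complement of $\overline\Sigma$ in the half-plane is connected, so we may take $\psi=0$ there. Then $\phi=\psi/r$ is odd, has zero trace, and lies in $Z$ by the remark after (6).

Approximating $\phi$ in $Z_0$ and $u_\theta$ in $L^2$ by test functions shows that $V$ is dense in $H$. It also shows that $\operatorname{curl}(ge_\theta)\in H$ for every $g\in Z_0$.

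Let $u\in V$ and $\omega=\operatorname{curl}u$. Then $\operatorname{curl}b=\omega_\theta e_\theta$ and $\omega=\omega_\theta e_\theta+\operatorname{curl}(u_\theta e_\theta)$. Thus $b\in V$, $u_\theta\in Z$, and
$$\|\omega\|^2=\|\omega_\theta\|^2+a(u_\theta,u_\theta),\qquad a(\phi,g)=(\omega_\theta,g)\quad(g\in Z_0). \tag{12}$$
By (5), $\|u_\theta\|^2\le a(u_\theta,u_\theta)$ and $\|b\|^2=(\omega_\theta,\phi)\le\|\omega_\theta\|\,\|b\|$. Hence $\|u\|\le\|\omega\|$.

The closed form $(\operatorname{curl}u,\operatorname{curl}\tilde u)$ on $V$ therefore defines a self-adjoint operator $A\ge I$ on $H$. It satisfies $\mathcal D(A^{1/2})=V$ and $\|A^{1/2}u\|=\|\operatorname{curl}u\|$. This is the usual Hodge–Stokes construction; compare [14].

**Proposition 3.** *The domain $\mathcal D(A)$ consists of the symmetric divergence-free $H^2$ fields satisfying (2). On it, $Au=-\Delta u$ and $\|u\|_{H^2}\le C\|Au\|$. Moreover,*
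$$\|\nabla u\|^2\le3\|\operatorname{curl}u\|^2\qquad(u\in V). \tag{13}$$

*Proof.* Let $u\in\mathcal D(A)$. Using (11), write $Au=\operatorname{curl}(\xi e_\theta)+he_\theta$ with $\xi\in Z_0$.

*Two scalar problems.* Testing with $ge_\theta$ gives
$$a(u_\theta,g)=(h,g)\qquad(g\in Z). \tag{14}$$
Next, let $\sigma\in L^2$ be odd and axisymmetric. By the Riesz theorem, there is $g\in Z_0$ with $a(g,\cdot)=(\sigma,\cdot)$ on $Z_0$. The field $\operatorname{curl}(ge_\theta)$ has curl $\sigma e_\theta$, so it lies in $V$. Testing with it gives $(\omega_\theta,\sigma)=a(\xi,g)=(\xi,\sigma)$. Therefore $\omega_\theta=\xi\in Z_0$. Together with (14), this gives $Au=\operatorname{curl}\omega=-\Delta u$.

Now (6) and Lemma 1, applied to (14) and (12), yield
$$[\omega_\theta]_{1,1}+[u_\theta]_{1,2}+[\phi]_{1,3}\le C\|Au\|.$$

*Second derivatives.* Equations (14) and (12) also hold for even test functions, since both sides then vanish. They are the weak forms of
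$$\Delta'(ru_\theta)=r^{-1}\partial_r(ru_\theta)-rh,\qquad\partial_n(ru_\theta)=0,$$
$$\Delta'(r^{1/2}\phi)=r^{1/2}\big(\tfrac34r^{-2}\phi-\omega_\theta\big),\qquad\phi|_{\partial\Sigma}=0.$$
The right side of the second equation has zero trace. Apply Lemma 2 with $(m,\beta)=(0,3)$ and $(1,\frac72)$, respectively. We obtain
$$[u_\theta]_{2,2}+[\phi]_{3,3}\le C\big([u_\theta]_{1,2}+\|h\|+[\phi]_{1,3}+[\omega_\theta]_{1,1}\big)\le C\|Au\|.$$
So each cylindrical component of $u$ is bounded by $C\|Au\|$ in the norm $[\,\cdot\,]_{2,2}$. Since $|\nabla^je_r|+|\nabla^je_\theta|\le Cr^{-j}$ for $j\le2$, it follows that $\|b\|_{H^2}+\|u\|_{H^2}\le C\|Au\|$. The boundary conditions $\omega_\theta=0$ and $\partial_n(ru_\theta)=0$ say exactly that $\omega\times n=0$.

*Proof of (13).* Since $\mathcal D(A)$ is dense in $V$, we may assume $u\in\mathcal D(A)$. The field $b$ is divergence free and tangent to the boundary, so
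$$\|\nabla b\|^2-\|\omega_\theta\|^2=\int_D\operatorname{div}(b\cdot\nabla b)\,dx=-\int_{\partial D}b\cdot(b\cdot\nabla)n\,dS.$$
On the cones, $b$ points along the generators, along which $n$ is constant. On the sphere, $b\cdot(b\cdot\nabla)n=|b|^2$. Hence $\|\nabla b\|\le\|\omega_\theta\|$. Now (13) follows from (6), (12) and the identity
$$|\nabla u|^2=|\nabla b|^2+|\nabla u_\theta|^2+u_\theta^2/r^2. \tag{15}$$

*The converse inclusion.* Let $u\in H^2$ be symmetric and divergence free, and let it satisfy (2). Then $u\in V$. Green's formula gives $(\operatorname{curl}u,\operatorname{curl}\tilde u)=(-\Delta u,\tilde u)$ for all $\tilde u\in V\subset H^1$. So $u\in\mathcal D(A)$. ∎

## 4. Local solutions

With Proposition 3 available, the local theory is the classical one; compare [6]. Let $E_T=H^1(0,T;H)\cap L^2(0,T;\mathcal D(A))$, with norm
$$\|u\|_{E_T}^2=\sup_{t\le T}\|A^{1/2}u\|^2+\int_0^T\big(\|\partial_tu\|^2+\|Au\|^2\big)\,dt.$$
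We use the following standard consequences of the spectral theorem (see [11]). The space $E_T$ is contained in $C([0,T];V)$. For $u(0)\in V$ and $\Phi\in L^2(0,T;H)$, the equation $\partial_tu+Au=\Phi$ has a unique solution in $E_T$, and
$$\|\partial_tu\|^2+\|Au\|^2+\tfrac d{dt}\|A^{1/2}u\|^2=\|\Phi\|^2. \tag{16}$$

Hölder's inequality, $H^1\subset L^6$ and Proposition 3 give
$$\|u\cdot\nabla v\|\le\|u\|_4\|\nabla v\|^{1/4}\|\nabla v\|_6^{3/4}\le C\|u\|_4\|A^{1/2}v\|^{1/4}\|Av\|^{3/4}. \tag{17}$$
Hence $\|u\cdot\nabla v\|_{L^2_{tx}}\le CT^{1/8}\|u\|_{E_T}\|v\|_{E_T}$. For any initial value in $V$, the contraction principle therefore solves
$$\partial_tv+Av=-\mathbb P(v\cdot\nabla v) \tag{18}$$
in $E_T$, for a time $T$ depending only on $\alpha$ and a bound for $\|A^{1/2}v(0)\|$.

Let $v$ be the maximal solution with $v(0)=v_0$, defined on $[0,T_*)$. If $T_*<\infty$, then $\|\omega(t)\|$ is unbounded. Define $P$, of mean zero, by
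$$\nabla P=(\mathbb P-I)(v\cdot\nabla v).$$
Then $P$ is axisymmetric and $\|P\|_{H^1}\le C\|v\cdot\nabla v\|$. So $(v,P)$ is a symmetric strong solution on $[0,T]$ for each $T<T_*$.

**Lemma 4.** *Let $T<T_*$. Every strong solution on $[0,T]$ with initial value $v_0$ has velocity $v$. Moreover, $\|v\|_{L^\infty(0,T;H^2)}$ is bounded in terms of $\alpha$ and upper bounds for $\|v_0\|_{H^2}$ and $\|v\|_{E_T}$ alone.*

*Proof.* Let $u$ be any strong solution, with any initial value, of (1)–(2) with a time-independent force $\Phi\in L^2$ added. No symmetry is assumed. Put $y=u-v$. Then
$$u\cdot\nabla u-v\cdot\nabla v=(\operatorname{curl}u)\times y+(\operatorname{curl}y)\times v+\tfrac12\nabla(|u|^2-|v|^2).$$
Testing the difference of the equations with $y$ gives
$$\tfrac12\tfrac d{dt}\|y\|^2+\|\operatorname{curl}y\|^2\le\|v\|_\infty\|\operatorname{curl}y\|\,\|y\|+\|\Phi\|\,\|y\|.$$
By the inequalities of Young and Gronwall,
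$$\|y(t)\|\le M\big(\|y(0)\|+t\|\Phi\|\big),\qquad M=\exp\Big(\tfrac14\int_0^T\|v\|_\infty^2\,dt\Big)\le\exp\big(C\|v\|_{E_T}^2\big).$$
Taking $\Phi=0$ proves uniqueness.

Next take $u\equiv v_0$, which has force $\Phi_0=-\Delta v_0+v_0\cdot\nabla v_0$. This gives $\|v(\tau)-v_0\|\le M\tau\|\Phi_0\|$. Then take $u=v(\cdot+\tau)$, which gives $\|v(t+\tau)-v(t)\|\le M^2\tau\|\Phi_0\|$. Thus $\|\partial_tv\|\le M^2\|\Phi_0\|$ for almost every $t$.

Finally, (17) and (18) give $\|Av\|\le\|\partial_tv\|+C\|\omega\|^{5/4}\|Av\|^{3/4}$. Hence $\|Av\|\le2M^2\|\Phi_0\|+C\|\omega\|^5$. ∎

## 5. The monotone quantity

Recall that $\Omega=\omega_\theta/r$, $W=v_\theta^2/r$, $X=\|\partial_z\Omega\|$ and $Y=\|W/r\|$. By (5) and (15), the initial values satisfy
$$\|\Omega_0\|\le C\|v_0\|_{H^2},\qquad\|W_0\|\le\|v_0\|_\infty\|\nabla v_0\|.$$

**Proposition 5.** *For all $t<T_*$,*
$$\|\Omega(t)\|^2+\frac2{3\kappa}\|W(t)\|^2\le\|\Omega_0\|^2+\frac2{3\kappa}\|W_0\|^2.$$

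*Proof.* Work on $[0,T]$ with $T<T_*$. By Lemma 4 and (15),
$$N:=\|v\|_{L^\infty_{tx}}<\infty,\qquad \nabla v_\theta,\ v_\theta/r\in L^\infty_tL^6_x. \tag{19}$$
In particular, $Y=\|v_\theta/r\|_4^2$ is bounded. We will repeatedly use $(v,\nabla q)=0$ for $q\in H^1$.

*Step 1: the vorticity.* The $\theta$-component of the curl of (1) is
$$\partial_t\omega_\theta+v\cdot\nabla\omega_\theta-\frac{v_r}r\omega_\theta=(\Delta-r^{-2})\omega_\theta+\partial_zW.$$
We have $\omega_\theta\in L^2_tZ_0$, and the equation gives $\partial_t\omega_\theta\in L^2_tZ_0'$. The same holds for $F=w\omega_\theta$, where $w=\max(r,\varepsilon)^{-1}$. Hence $\frac d{dt}\|F\|^2=2\langle\partial_tF,F\rangle$ by [15, Ch. III, Lemma 1.2], and we may test the equation with $w^2\omega_\theta$. Using (7) and (8), we get
$$\tfrac12\tfrac d{dt}\|F\|^2+\|\nabla F\|^2\le\int_Dv_r\Big(\frac{w'}w+\frac1r\Big)F^2\,dx-(wW,\partial_zF).$$
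The factor $w'/w+1/r$ equals $r^{-1}\mathbf 1_{\{r<\varepsilon\}}$, which is at most $\varepsilon/r^2$. By (5), the right side is therefore at most
$$\varepsilon N\|\partial_zF\|^2+\tfrac12\|\partial_zF\|^2+\tfrac12Y^2.$$
Absorb the first two terms, integrate in time, and let $\varepsilon\to0$. Monotone convergence gives
$$\|\Omega(t)\|^2+\int_0^tX^2\le\|\Omega_0\|^2+\int_0^tY^2<\infty. \tag{20}$$

*Step 2: the maximum principle.* Let $\Gamma=rv_\theta$. Testing (18) with $ge_\theta$ gives
$$(\partial_t\Gamma+v\cdot\nabla\Gamma,\ g/r)+a(v_\theta,g)=0\qquad(g\in Z). \tag{21}$$
Take $g=rG$, where $G=(|\Gamma|-\gamma)_+\operatorname{sgn}\Gamma\in Z$. The transport term vanishes. By (5),
$$a(v_\theta,rG)=\int_D\Big(|\nabla G|^2+\frac2rG\,\partial_rG\Big)dx\ge\|\partial_zG\|^2-\|G/r\|^2\ge0.$$
So $\|G\|$ does not increase. It vanishes at $t=0$, and therefore $|\Gamma|\le\gamma$.

*Step 3: the swirl.* In (21) take $g=4v_\theta^3/r^2=4\Gamma^3/r^5$. By (19), both $g$ and $W^2=r^{-6}\Gamma^4$ lie in $L^\infty_tH^1_x$. The first term of (21) is
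$$\int_Dr^{-6}(\partial_t+v\cdot\nabla)\Gamma^4\,dx=\frac d{dt}\|W\|^2+6\int_D\Gamma^2\,\frac{v_r}{r^3}\,\frac Wr\,dx.$$
For the second term, use $12p^2-16pq\ge-\frac{16}3q^2$ with $p=r^{-3}\Gamma\partial_r\Gamma$ and $q=W/r$:
$$a(v_\theta,g)=\int_D\big(12r^{-6}\Gamma^2|\nabla\Gamma|^2-16r^{-7}\Gamma^3\partial_r\Gamma\big)dx\ge3\|\partial_zW\|^2-\tfrac{16}3Y^2\ge3\kappa Y^2.$$
The last inequality uses (5) for the odd function $v_\theta|v_\theta|/r$, whose modulus is $W$.

Since $v_r=-\partial_z\phi$, estimate (9) applied to (12) gives $4\kappa\|v_r/r^3\|\le X$. With Step 2 and $\gamma^2\le2\kappa^2$, we obtain
$$\frac d{dt}\|W\|^2+3\kappa Y^2\le6\gamma^2\|v_r/r^3\|\,Y\le3\kappa XY\le\frac{3\kappa}2(X^2+Y^2).$$
Hence
$$\frac2{3\kappa}\|W(t)\|^2+\int_0^tY^2\le\frac2{3\kappa}\|W_0\|^2+\int_0^tX^2.$$
Add this to (20). The time integrals are finite and cancel. ∎

## 6. Proof of the theorem

Below, $C_0$ denotes constants that depend only on $\alpha$ and an upper bound for $\|v_0\|_{H^2}$.

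Testing (18) with $v$ gives, for $T<T_*$,
$$\|v(T)\|^2+2\int_0^T\|\omega\|^2\,dt=\|v_0\|^2. \tag{22}$$
Together with (13), this gives (4).

Write $v=b+v_\theta e_\theta$ as in (11). Since $r\le1$,
$$\|b\|_4\le C\|b\|_{H^1}\le C\|\omega_\theta\|\le C\|\Omega\|,\qquad\|v_\theta\|_4^2\le\|W\|.$$
So Proposition 5 gives $\|v(t)\|_4\le C_0$ on $[0,T_*)$. By (16), (17) and Young's inequality,
$$\|\partial_tv\|^2+\tfrac12\|Av\|^2+\tfrac d{dt}\|\omega\|^2\le C\|v\|_4^8\|\omega\|^2\le C_0\|\omega\|^2.$$
Integrating and using (22), we find $\|v\|_{E_T}\le C_0$ for every $T<T_*$. In particular $\|\omega(t)\|$ stays bounded, so $T_*=\infty$.

Proposition 3 now bounds $v$ in $L^2_tH^2_x\cap H^1_tL^2_x$. Lemma 4 gives uniqueness and
$$\|v\|_{L^\infty_{tx}}\le C\|v\|_{L^\infty_tH^2_x}\le C_0.$$
Finally, $\|P\|_{L^2_tH^1_x}\le C\|v\|_{L^\infty_{tx}}\|\nabla v\|_{L^2_{tx}}\le C_0$. All these bounds are independent of $T$. This proves (3) and completes the proof. ∎
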